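\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Mi}{\mathcal M}
\newcommand{\Li}{\mathcal L}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Bi}{\mathcal B}
\newcommand{\Gi}{\mathcal G}
\newcommand{\dt}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\indi}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\osc}{osc}

\title{Uniform multifractal structure of superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

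\begin{abstract}
We determine the spectrum of singularities of a superprocess simultaneously at all times. The result holds in every dimension $d$, for every $\alpha$-stable motion, and for every (sub)critical branching mechanism without quadratic part whose L\'evy measure has Blumenthal--Getoor index $\gamma>1$. No scaling or regular variation is assumed. At every time, the points of exponent $h\in[\frac\alpha\gamma,\frac{\alpha}{\gamma-1}\wedge\frac{\alpha+d}{\gamma}]$ form a set of dimension $\gamma h-\alpha$, while an exponent $h<\frac\alpha\gamma$ appears on a set of times of dimension $\gamma h/\alpha$. The proof rests on a transfer principle valid for all (sub)critical mechanisms: a property of measures which is closed in total variation and holds at fixed times holds at all times other than the jump times. In particular, we prove the conjecture of Balan\c{c}a and Mytnik that stable super-Brownian motion in low dimension has a density at all such times.
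\end{abstract}

\section{Introduction}

L\'evy trees and superprocesses describe the genealogy and the spatial distribution of a large branching population \cite{DLG,Li}. The reproduction is governed by a branching mechanism
\begin{equation}\label{eq:psi}
\psi(\lambda)=b\lambda+c\lambda^2+\int_{(0,\infty)}(\e^{-\lambda m}-1+\lambda m)\,\pi(\dt m),
\qquad b,c\geq0,\quad \int (m\wedge m^2)\,\pi(\dt m)<\infty .
\end{equation}
Throughout the paper, $(X_t)_{t\geq 0}$ is the superprocess in $\R^d$ with mechanism $\psi$ and isotropic $\alpha$-stable motion, $\alpha\in(0,2]$, started from a finite measure $\mu\neq0$. A jump of $X$ creates an atom, which the motion spreads at once. The traces of recent jumps make the local behaviour of $X_t$ vary from point to point, and multifractal analysis measures the sets on which a given behaviour occurs.

Several results are known for the stable mechanism $\psi(\lambda)=\lambda^\gamma$, $\gamma\in(1,2)$. Berestycki, Berestycki and Schweinsberg \cite{BBS} found the spectrum $\gamma h-1$ of the local time of a stable tree at a fixed level. Balan\c{c}a \cite{Bal} showed that it holds at all levels simultaneously, and described the larger masses which appear at exceptional levels. For superprocesses the picture is less complete.
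\begin{itemize}
\item Mytnik and Wachtel \cite{MW} obtained the H\"older spectrum of the density at a \emph{fixed} time, when $d=1$ and $\alpha>\gamma$, for exponents different from $1$.
\item Balan\c{c}a and Mytnik \cite{BM} carried the uniform results of \cite{Bal} over to Brownian motion ($\alpha=2$), for mass exponents $h<d$. In dimension $d<\frac2{\gamma-1}$ this is only a part of the spectrum. For these dimensions they conjectured \cite[Remark 2]{BM} that $X_t$ has a density at every time which is not a jump time.
\end{itemize}
Our aim is a description which holds at all times, for all $\alpha$ and $d$, and without self-similarity of $\psi$.

We need an exponent which makes sense whether $X_t$ is singular, has an unbounded density, or has a continuous one. For a signed measure $\nu$ and a bounded Borel set $A$, put
\[
\osc(\nu,A):=\inf_{P\text{ affine}}\bigl|\nu-P(x)\,\dt x\bigr|(A),
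\]
where $|\cdot|$ denotes the total variation measure, and define
\begin{equation}\label{eq:exponent}
H_t(x):=\liminf_{r\to0}\frac{\log\osc(X_t,B(x,r))}{\log r},
\qquad E(h,t):=\{x\in\R^d:H_t(x)=h\}.
\end{equation}
Below $d$, this is the usual exponent $\liminf_{r\to 0}\log X_t(B(x,r))/\log r$ of \cite{Bal,BM}. Indeed, the oscillation is at most the mass. Conversely, if it is $O(r^h)$ with $h<d$, the best affine approximations at radii $2r$ and $r$ differ by $O(r^{h-d})$ on $B(x,r)$, and summing over dyadic radii gives $X_t(B(x,r))=O(r^h)$. Between $d$ and $d+2$, the number $H_t(x)-d$ is the pointwise $L^1$ regularity of Calder\'on and Zygmund \cite{CZ}.

The Blumenthal--Getoor index of $\pi$ is
\[
\gamma:=\inf\Bigl\{q\geq0:\int_{(0,1)}m^q\,\pi(\dt m)<\infty\Bigr\}\leq2 .
\]
When $\gamma>1$, we set
\[
h^*:=\frac{\alpha}{\gamma-1}\wedge\frac{\alpha+d}{\gamma}
\qquad\text{and}\qquad D:=\gamma h^*-\alpha=\frac{\alpha}{\gamma-1}\wedge d .
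\]
Our first result gives the part of the spectrum which is present at every time.

\begin{theorem}\label{th:spectrum}
Suppose $c=0$ and $\gamma>1$. Almost surely, for every $t>0$ and every open set $V$ with $X_t(V)>0$,
\[
\forall h\in\bigl[\tfrac\alpha\gamma,h^*\bigr];\qquad E(h,t)\cap V\neq\emptyset
\quad\text{and}\quad \dimH\bigl(E(h,t)\cap V\bigr)=\gamma h-\alpha .
\]
\end{theorem}

Stronger singularities exist only at exceptional times.

\begin{theorem}\label{th:times}
Suppose $c=0$ and $\gamma>1$. Almost surely,
\[
\forall h\in\bigl[0,\tfrac\alpha\gamma\bigr);\qquad \dimH\{t>0:E(h,t)\neq\emptyset\}=\frac{\gamma h}{\alpha},
\]
and for every $t>0$ the set $\{x:H_t(x)<\frac\alpha\gamma\}$ is empty or has dimension zero.
\end{theorem}

The mechanism therefore enters only through its index, as in Jaffard's theorem on L\'evy processes \cite{Jaf99}. The two statements contain Theorem 1 of \cite{BM}. As in \cite{Bal,BM,MW}, they concern the singularities produced by large masses, and we do not study exponents above $h^*$. In dimension one, they have the following consequence.

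\begin{corollary}\label{cor:line}
Suppose $c=0$, $d=1$ and $1<\gamma<\alpha$.
\begin{enumerate}[(i)]
\item Almost surely, the set of times at which $X_t$ has no continuous density has Hausdorff dimension $\gamma/\alpha$.
\item Fix $t>0$. Almost surely, for every $\eta\in[\frac\alpha\gamma-1,\frac{\alpha+1}\gamma-1]$ and every open $V$ with $X_t(V)>0$, the points of $V$ where the density has pointwise H\"older exponent $\eta$ form a set of dimension $\gamma(\eta+1)-\alpha$.
\end{enumerate}
\end{corollary}

For stable super-Brownian motion, the lower bound in (i) was obtained in \cite{BM}. Part (ii) extends the theorem of \cite{MW} to general $\pi$ and includes the exponent $1$.

The passage from fixed times to all times comes from a general principle, which holds for every mechanism \eqref{eq:psi}. Let $\Mi$ be the space of finite measures on $\R^d$, with the weak topology and its Borel $\sigma$-field, and let $\|\cdot\|$ be the total variation norm.

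\begin{theorem}\label{th:transfer}
Let $\psi$ be any mechanism of the form \eqref{eq:psi}.
\begin{enumerate}[(i)]
\item Let $F:\Mi\to\R$ be Borel, with $|F(\nu)-F(\nu')|\leq\|\nu-\nu'\|$. Almost surely, for every $t>0$, $F(X_u)\to F(X_{t-})$ as $u\uparrow t$, and $u\mapsto F(X_u)$ is continuous at $t$ unless $t$ is a jump time of $X$.
\item Let $\Bi\subset\Mi$ be closed for $\|\cdot\|$. Suppose that, for a dense set of times $t>0$, the law of $X_t$ is carried by a Borel subset of $\Bi$. Then, almost surely, $X_{t-}\in\Bi$ for every $t>0$.
\end{enumerate}
\end{theorem}

The path of $X$ is in general far from continuous in norm, so (i) is not a deterministic statement. For quadratic branching and $F(\nu)=\nu(f)$ with $f$ bounded and Borel, it is a theorem of Reimers \cite{Rei} and Perkins \cite{Per}. Part (ii) applies to absolute continuity, to singularity, to the property of vanishing on a given family of Borel sets, and to the decay of the Fourier transform at infinity. Some assumption on $\Bi$ is necessary, as is shown by Theorem~\ref{th:times} and by the exceptional times of compact support found by Hong and Mytnik \cite{HM}.

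For $\psi(\lambda)=\lambda^\gamma$, Fleischmann \cite{Fle} proved that at a fixed time $X_t$ is almost surely absolutely continuous if $d<\frac\alpha{\gamma-1}$, and singular otherwise. Both classes are closed in norm, so Theorem~\ref{th:transfer} settles the conjecture of \cite{BM}.

\begin{corollary}\label{cor:density}
Suppose $\psi(\lambda)=\lambda^\gamma$ with $\gamma\in(1,2)$. If $d<\frac\alpha{\gamma-1}$, then almost surely $X_t$ is absolutely continuous at every $t>0$ which is not a jump time. If $d\geq\frac\alpha{\gamma-1}$, then almost surely $X_t$ is singular at every $t>0$.
\end{corollary}

The closest precedent to Theorem~\ref{th:transfer} that we know is due to R\"ockner and Schied \cite[Corollary 3.2]{RS}. For reversible diffusions on configuration spaces, they show that the points at positive intrinsic distance from a set of full measure are never visited. We borrow their use of distances to compact sets. Their argument relies on Dirichlet forms, which we replace by a chaining of martingales. The separation of the large recent jumps from the others goes back to Fleischmann, Mytnik and Wachtel \cite{FMW}. Our Cantor constructions are in the spirit of \cite{Bal} and of the mass transference principle \cite{BV}.

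Section~\ref{sec:notations} recalls the properties of superprocesses that we use, and Section~\ref{sec:lemmas} contains the chaining estimate. Theorem~\ref{th:transfer} is proved in Section~\ref{sec:transfer}. Section~\ref{sec:spectrum} gives the upper bounds and then the lower bounds of Theorems~\ref{th:spectrum} and~\ref{th:times}.

\section{Superprocesses: notations and main properties}\label{sec:notations}

We write $\nu(f)=\int f\,\dt\nu$. The weak topology is metrised by the norm $\|\nu\|_*:=\sup\nu(f)$, the supremum being over $1$-Lipschitz functions with $|f|\leq1$. The letter $C$ denotes finite constants which may change from line to line. In almost sure statements they may be random.

The motion $\xi$ is a Brownian motion, time-changed by an independent $\alpha/2$-stable subordinator if $\alpha<2$. Let $p^\circ_t$ be its density, let $p_t:=\e^{-bt}p_t^\circ$, and let $P_t$ be the convolution with $p_t$. As a mixture of Gaussian densities, $p_t$ is radial, strictly decreasing in $|x|$ and real-analytic off the origin. Moreover,
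\begin{equation}\label{eq:kernel}
p_t\leq Ct^{-d/\alpha},\qquad |\nabla^kp_t(x)|\leq C|x|^{-d-k}\quad(k=0,1,2),\qquad \P_0(|\xi_t|>R)\leq CtR^{-\alpha}.
\end{equation}

We refer to \cite{EKR} and \cite[Chapters 2, 5 and 7]{Li} for the following facts. The process $X$ is strong Markov and c\`adl\`ag in $\Mi$, with filtration $(\Fi_t)$. For bounded $f\geq0$ and $\psi_0(\lambda):=\psi(\lambda)-b\lambda$,
\begin{equation}\label{eq:laplace}
\E_\nu\,\e^{-X_t(f)}=\e^{-\nu(V_tf)},\qquad V_tf=P_tf-\int_0^tP_{t-u}\,\psi_0(V_uf)\,\dt u .
\end{equation}
This gives the \emph{branching property}: the sum of independent copies started from $\nu$ and $\nu'$ is a copy started from $\nu+\nu'$. We write $S_tF(\nu):=\E_\nu F(X_t)$.

\medskip\noindent\textbf{Jumps.} The jumps have the form $X_s-X_{s-}=m\delta_y$, and we call $m$ the size of the jump. The triples $(s,y,m)$ form a point measure with compensator $\dt s\,X_s(\dt y)\,\pi(\dt m)$. We denote the compensated measure by $\widetilde N$. For bounded $f$,
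\begin{equation}\label{eq:green}
X_t(f)=X_0(P_tf)+\int_0^t\!\!\int P_{t-s}f(y)\,M^c(\dt s,\dt y)+\int_0^t\!\!\iint mP_{t-s}f(y)\,\widetilde N(\dt s,\dt y,\dt m),
\end{equation}
where $M^c$ is a continuous orthogonal martingale measure with intensity $2c\,\dt s\,X_s(\dt y)$. If $c=0$, the martingale $\E[F(X_t)\mid\Fi_s]$ is purely discontinuous whenever $F(X_t)\in L^2$. Indeed, It\^o's formula shows this for $F(X_t)=\e^{-X_t(f)}$ with $f$ smooth, and these variables are total in $L^2(\sigma(X_t))$.

\medskip\noindent\textbf{A reduction.} The positive martingale $\exp\bigl(\|X_0\|-\|X_t\|-\psi(1)\int_0^t\|X_s\|\,\dt s\bigr)$ turns $X$ into the superprocess with mechanism $\psi(1+\cdot)-\psi(1)$. This mechanism has the same $c$ and has L\'evy measure $\e^{-m}\pi(\dt m)$, hence the same index. The two laws are equivalent on each $\Fi_T$, so it suffices to prove our theorems for the second one. From now on, \emph{we assume $\int m^2\pi(\dt m)<\infty$}.

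The letter $q$ always denotes an exponent in $(1,2]$ such that
\[
\pi_q:=2c+\int m^q\,\pi(\dt m)<\infty,\qquad\text{with $q=2$ if $c>0$},
\]
and $a$ denotes a number in $(0,1/q)$. Then $\psi_0(\lambda)\leq\pi_q\lambda^q$. By the Burkholder--Davis--Gundy inequality, for $|f|\leq1$ and any stopping time $\tau\leq t$,
\begin{equation}\label{eq:bdg}
\E_\nu|X_t(f)-\nu(P_tf)|^q\leq C_q\pi_q\,t\|\nu\|,\qquad
\E_\nu\|X_\tau\|^q\leq C_q\bigl(\|\nu\|^q+\pi_q\,t\|\nu\|\bigr).
\end{equation}
To prove an almost sure statement on $[0,T]$, we may work on the event $\{\sup_s\|X_s\|\leq K_0\}$ for a constant $K_0$. Up to the first time the mass exceeds $K_0$, the compensation formula bounds the factorial moment measures of the points $(s,m)$ by those of a Poisson process with intensity $K_0\,\dt s\,\pi(\dt m)$. Mean numbers of jumps are understood in this sense.

\section{Preliminary technical lemmas}\label{sec:lemmas}

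We say that a jump $(s,y,m)$ is \emph{close to $t$} if $0\leq t-s\leq2m^{1/a}$.

\begin{lemma}\label{lem:close}
Let $T>0$. Almost surely, there is $K$ such that for every $t\leq T$ and $j\in\mathbb Z$, at most $K$ jumps close to $t$ have size in $(2^{-j-1},2^{-j}]$. In particular, for every $x>0$, the jumps close to $t$ of size at most $x$ have total size at most $4Kx$.

A fixed time has almost surely finitely many close jumps. The times with infinitely many close jumps form almost surely a set of dimension at most $aq$.
\end{lemma}

\begin{proof}
The mean number of $k$-tuples of jumps larger than $2^{-j-1}$ lying within $2^{1-j/a}$ of one another is at most $C2^{jq}\,2^{(k-1)j(q-1/a)}$. For $k$ large this is summable over $j\geq 0$. The first claim follows from the Borel--Cantelli lemma, since only finitely many jumps exceed a given size. The mean number of jumps close to a fixed time is at most $C\int(m^{1/a}\wedge1)\,\pi(\dt m)<\infty$. The last claim follows from $\sum_{s\leq T}(m^{1/a})^{aq}<\infty$.
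\end{proof}

Let $w:\R^d\to[0,1]$ be continuous with compact support. We denote by $\Li_w$ the class of Borel functions $F:\Mi\to\R$ such that $|F(\nu)-F(\nu')|\leq|\nu-\nu'|(w)$. The next lemma shows that the semigroup makes them weakly continuous. The first inequality is well known; see \cite{Li21}.

\begin{lemma}\label{lem:semigroup}
There are $C,\theta>0$ such that the following hold for $F\in\Li_w$, $u\in(0,2]$ and $\tau\in(0,1]$.
\begin{enumerate}[(i)]
\item $|S_uF(\nu)-S_uF(\nu')|$ is at most $|\nu-\nu'|(P_uw)$, and at most $Cu^{-1/\alpha}\|\nu-\nu'\|_*$.
\item $|S_{u+\tau}F(\nu)-S_uF(\nu)|\leq C(1+\|\nu\|)\,u^{-1/\alpha}\tau^\theta$.
\item $\operatorname{Var}_\nu\bigl(S_uF(X_\tau)\bigr)\leq\psi''(0)\,\tau\|\nu\|$.
\item If $F$ is lower semicontinuous and bounded below, $\nu_k\to\nu$ and $\tau_k\to0$, then $\liminf_k S_{\tau_k}F(\nu_k)\geq F(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
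(i) For the first bound, which holds for all $u>0$, let the two processes share the part issued from $\nu\wedge\nu'$. For the second, we may assume $\|\nu\|=\|\nu'\|$, since scaling down the heavier measure moves it by at most $\|\nu-\nu'\|_*$ in total variation. By Kantorovich--Rubinstein duality, there is a measure $\Gamma$ on $\R^{2d}$ with marginals $\nu,\nu'$ such that $\int(1\wedge|x-y|)\,\dt\Gamma\leq\|\nu-\nu'\|_*$.

Run two Brownian motions from $x$ and $y$ under the reflection coupling, with the same subordinator if $\alpha<2$. This is a Feller process on $\R^{2d}$. Its coordinates are copies of $\xi$, and they differ at time $u$ with probability at most $1\wedge Cu^{-1/\alpha}|x-y|$. Consider the superprocess with this motion and mechanism $\psi$, started from $\Gamma$. By \eqref{eq:laplace}, its marginals are copies of $X$ started from $\nu$ and $\nu'$. At time $u$, their distance in total variation is at most twice the mass off the diagonal, whose mean is at most $Cu^{-1/\alpha}\|\nu-\nu'\|_*$.

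(ii) and (iv). Suppose first that $\nu$ is carried by $B(0,R)$, with $R\geq1$. We claim that
\begin{equation}\label{eq:short}
\E_\nu\|X_\tau-\nu\|_*\leq C(1+\|\nu\|)R^d\tau^{1/(2d+2)}.
\end{equation}
We have $\|\nu P_\tau-\nu\|_*\leq C\|\nu\|\tau^{1/2}$, and the mean mass of $X_\tau$ outside $B(0,2R)$ is at most $C\|\nu\|\tau$. Cover $B(0,2R)$ by $C(R/\ell)^d$ disjoint cubes of side $\ell\leq1$. The mass of each cube has variance at most $C\tau\|\nu\|$. Hence
\[
\E_\nu\|X_\tau-\nu P_\tau\|_*\leq C(R/\ell)^d(\tau\|\nu\|)^{1/2}+C(\ell+\tau)\|\nu\|,
\]
and $\ell=\tau^{1/(2d+2)}$ gives \eqref{eq:short}.

For a general $\nu$, removing the mass outside $B(0,R)$ changes $S_uF(\nu)$ and $S_{u+\tau}F(\nu)$ by at most $C\|\nu\|R^{-\alpha}$, by (i) and \eqref{eq:kernel}. Since $S_{u+\tau}F(\nu)=\E_\nu S_uF(X_\tau)$, we obtain (ii) from (i) and \eqref{eq:short}, taking for $R$ a small negative power of $\tau$. In (iv), the tightness of $(\nu_k)$, the branching property and \eqref{eq:short} show that the law of $X_{\tau_k}$ under $\P_{\nu_k}$ converges to the Dirac mass at $\nu$. The portmanteau theorem concludes.

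(iii) Write $X_\tau$ as a sum of $k$ independent copies started from $\nu/k$. Deleting one copy changes $S_uF$ by at most its mass. By the Efron--Stein inequality, the variance is at most $k\,\E_{\nu/k}\|X_\tau\|^2\leq\psi''(0)\tau\|\nu\|+\|\nu\|^2/k$. Let $k\to\infty$.
\end{proof}

We approach a time $t$ from the left along dyadic times. For $\delta_n:=2^{-n}$ and $t>\delta_n$, set
\[
s_n(t):=\bigl(\lceil t/\delta_n\rceil-2\bigr)\delta_n,\qquad \Phi_n^F(t):=S_{t-s_n(t)}F(X_{s_n(t)}).
\]
Then $t-s_n(t)\in(\delta_n,2\delta_n]$, and $s_n(t)$ increases to $t$. The effect on $F$ of a recent jump of size $m$ is measured by
\[
e_n^F(m):=\sup\bigl\{|S_uF(\nu+m\delta_y)-S_uF(\nu)|:\ 0<u\leq2\delta_n,\ \nu\in\Mi,\ y\in\R^d\bigr\}\leq m .
\]
The following estimate is the main tool of the paper. It is important that the functional may depend on the past.

\begin{lemma}\label{lem:chain}
For $n\geq1$ and $s\in\delta_n\N$, let $F_{n,s}$ be an $\Fi_s$-measurable random element of a fixed countable subset of $\Li_w$. Let $T>0$. Almost surely, for all large $n$ and all $t\in(\delta_n,T]$, the functional $F=F_{n,s_n(t)}$ satisfies
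\begin{equation}\label{eq:chain}
\sum_{k\geq n}\bigl|\Phi_{k+1}^F(t)-\Phi_k^F(t)\bigr|\leq Cn^2\delta_n^a+\sum_{\substack{(s,y,m)\text{ close to }t\\ s_n(t)<s<t}}e_n^F(m).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $n\leq k$. Put $F=F_{n,s_n(t)}$, $J=(s_k(t),s_{k+1}(t)]$ and $\eps=\delta_k^a$. Conditionally on $\Fi_{s_k(t)}$, the process $Z_s:=S_{t-s}F(X_s)$ is a square-integrable martingale on the closure of $J$. Its increment over $J$ is $\Phi_{k+1}^F(t)-\Phi_k^F(t)$. By Lemma~\ref{lem:semigroup}(i)--(ii), $Z$ is c\`adl\`ag, jumps only when $X$ does, and $|\Delta Z_s|\leq e_n^F(m)\leq m$. Summing Lemma~\ref{lem:semigroup}(iii) along fine partitions shows that $Z^2-\psi''(0)\int\|X_s\|\,\dt s$ is a supermartingale, so $\dt\langle Z\rangle_s\leq\psi''(0)\|X_s\|\,\dt s$. We use this bound for the continuous martingale part of $Z$ when $c>0$. That part vanishes when $c=0$.

Let $Z'$ be $Z$ minus the compensated sum of the $\Delta Z_s$ for which $m>\eps$. The compensator is continuous, so the jumps of $Z'$ are at most $\eps$. On $\{\sup\|X\|\leq K_0\}$, the variation of the compensator over $J$ is at most
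\[
K_0\delta_k\int_{(\eps,\infty)}m\,\pi(\dt m)\leq C\delta_k\eps^{1-q}.
\]
On the same event, $\langle Z'\rangle$ increases over $J$ by at most $C\delta_k\eps^{2-q}$; recall that $q=2$ if $c>0$. Since $aq<1$, these two bounds are smaller than $\eps$ and $\eps^2$ for large $k$. By Freedman's inequality \cite{Fre,DvZ},
\begin{equation}\label{eq:step}
\bigl|\Phi_{k+1}^F(t)-\Phi_k^F(t)\bigr|\leq2k^2\delta_k^a+\sum_{s\in J,\ m>\delta_k^a}e_n^F(m)
\end{equation}
holds on $\{\sup\|X\|\leq K_0\}$ outside an event of probability $2\e^{-k^2/4}$.

Choose an integer $N\geq2$ with $N\theta\geq1+1/\alpha$. By the Borel--Cantelli lemma, for all large $k$, inequality \eqref{eq:step} holds for all $n\leq k$ and all $t\in\delta_k^N\N\cap(\delta_n,T+1]$. For a general $t$, let $t'\geq t$ be the next point of $\delta_k^N\N$. Then $s_j(t')=s_j(t)$ for $j\leq k+1$. By Lemma~\ref{lem:semigroup}(ii), replacing $t$ by $t'$ changes $\Phi_k^F$ and $\Phi_{k+1}^F$ by at most $C\delta_k$. Finally, every jump counted in \eqref{eq:step} is close to $t$, and the intervals $J$ are disjoint. Summing over $k\geq n$ gives \eqref{eq:chain}.
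\end{proof}

\section{From fixed times to all times}\label{sec:transfer}

By Lemmas~\ref{lem:close} and~\ref{lem:chain}, the sequence $\Phi_n^F(t)$ converges for every $t$. We now identify its limit, although $F$ need not be weakly continuous anywhere. Let $\omega_n(t)$ be the size of the largest jump in $(s_n(t),t)$. For every $t$, it tends to $0$ as $n\to\infty$.

\begin{lemma}\label{lem:limit}
Let $F\in\Li_w$ and $T>0$. Almost surely, for all large $n$ and all $t\in(\delta_n,T]$,
\[
\bigl|F(X_{t-})-\Phi_n^F(t)\bigr|\leq C\bigl(n^2\delta_n^a+\omega_n(t)\bigr).
\]
\end{lemma}

\begin{proof}
By Lusin's theorem, there are increasing nonempty compact sets $\mathcal K_j\subset\Mi$, on each of which $F$ is continuous, whose union carries the law of $X_t$ for every rational $t>0$. Define
\[
F^j(\nu):=\min_{\nu'\in\mathcal K_j}\bigl\{F(\nu')+|\nu-\nu'|(w)\bigr\}.
\]
The map $(\nu,\nu')\mapsto|\nu-\nu'|(w)$ is a supremum of continuous maps. Hence $F^j$ is lower semicontinuous. It is also bounded below and belongs to $\Li_w$. The sequence $F^j$ decreases to some $F^\infty\in\Li_w$, with $F^\infty\geq F$ everywhere and $F^\infty=F$ on $\bigcup_j\mathcal K_j$.

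Let $s$ be dyadic. By the Markov property, almost surely $S_uF^\infty(X_s)=S_uF(X_s)$ for all rational $u\in(0,2]$, and then for all $u\in(0,2]$ by Lemma~\ref{lem:semigroup}(ii). By Dini's theorem, there is a smallest index $j=j(n,s)$ such that
\[
S_uF^j(X_s)\leq S_uF(X_s)+\delta_n\qquad\text{for all }u\in[\delta_n,2\delta_n].
\]
This index is $\Fi_s$-measurable. Apply Lemma~\ref{lem:chain} to $F_{n,s}=F^{j(n,s)}$, and bound the sum over jumps by $4K\omega_n(t)$ with Lemma~\ref{lem:close}. With $j=j(n,s_n(t))$, Lemma~\ref{lem:semigroup}(iv) gives
\[
F(X_{t-})\leq F^j(X_{t-})\leq\liminf_{k\to\infty}\Phi_k^{F^j}(t)\leq\Phi_n^F(t)+C\bigl(n^2\delta_n^a+\omega_n(t)\bigr).
\]
The same argument applied to $-F$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
(i) The range of a c\`adl\`ag path on $[0,T]$ is relatively compact in $\Mi$, hence tight. So $F(wX_t)\to F(X_t)$ and $F(wX_{t-})\to F(X_{t-})$, uniformly on $[0,T]$, along a sequence $w\uparrow1$. Since $\nu\mapsto F(w\nu)$ belongs to $\Li_w$, we may assume $F\in\Li_w$.

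Fix $t$ and a large $n$. For $u<t$ near $t$, we have $s_n(u)=s_n(t)$ and $\omega_n(u)\leq\omega_n(t)$. Also $\Phi_n^F(u)\to\Phi_n^F(t)$ as $u\uparrow t$. Lemma~\ref{lem:limit} yields
\[
\limsup_{u\uparrow t}|F(X_{u-})-F(X_{t-})|\leq2C\bigl(n^2\delta_n^a+\omega_n(t)\bigr),
\]
and the right side tends to $0$. Since $\|X_u-X_{u-}\|\to0$ as $u\to t$ with $u\neq t$, the first assertion follows. If $t$ is neither dyadic nor a jump time, the same argument works from the right, because then $s_n(u)=s_n(t)$ and $\omega_n(u)\to\omega_n(t)$ as $u\downarrow t$. Dyadic times are covered by restarting the process at a sequence of irrational times tending to $0$.

(ii) Choose compact sets $\mathcal K_j\subset\Bi$ whose union carries the law of $X_t$ for $t$ in a countable dense set. Let $F(\nu)$ be the total variation distance from $\nu$ to this union. It is Borel, as a countable infimum of lower semicontinuous functions. Almost surely, $F(X_t)=0$ on a dense set of times. By (i), $F(X_{t-})=0$ for all $t>0$. As $\Bi$ is closed in norm, $X_{t-}\in\Bi$.
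\end{proof}

\section{Multifractal spectrum of superprocesses}\label{sec:spectrum}

In this section $c=0$ and $\gamma>1$. The exponent $q$ can be taken arbitrarily near $\gamma$, and equal to $2$ if $\gamma=2$. By the definition of $\gamma$, for every $\eps>0$,
\begin{equation}\label{eq:rich}
\pi\bigl((m,2m]\bigr)\geq m^{-\gamma+\eps}\qquad\text{for infinitely many }m\in\{2^{-j}:j\geq1\}.
\end{equation}
We fix a smooth radial probability density $g$, nonincreasing in $|x|$, supported in $B(0,2)$ and positive on the closed unit ball. We put $g_r:=r^{-d}g(\cdot/r)$.

\subsection{Upper-bound estimates}

We first show that, once the close jumps are removed, $X_t$ obeys a Sobolev bound at all times. Let $0<a'<a<1/q$ and
\[
\sigma:=\alpha a'-d+d/q<2 ,
\]
with $a'$ chosen so that $\sigma\neq0$. Let $W$ be the Bessel potential space with norm $\|(1-\Delta)^{\sigma/2}f\|_{L^q}$; see \cite[Chapter V]{Ste}. With $\zeta(z):=1\wedge(2-z)^+$, define the measure
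\[
\Pi_t:=\sum_{(s,y,m):\,s\leq t}m\,\bigl(1-\zeta(m(t-s)^{-a})\bigr)\,p_{t-s}(x-y)\,\dt x .
\]
A jump at $s=t$ contributes $m\delta_y$. Only jumps close to $t$ contribute to the sum.

\begin{lemma}\label{lem:sobolev}
Almost surely, $Y_t:=X_t-\Pi_t$ belongs to $W$ for every $t>0$, and $\|Y_t\|_W$ is bounded on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
For $u$ in a bounded interval,
\begin{equation}\label{eq:Wkernel}
\|p_u\|_W\leq Cu^{-a'},\qquad\|\partial_up_u\|_W\leq Cu^{-a'-1}.
\end{equation}
The first bound follows by scaling from $(-\Delta)^{\sigma/2}p_1^\circ\in L^q$. For $\sigma>0$ this holds because $p_1^\circ$ and its first two derivatives are in $L^q$. For $\sigma<0$ it follows from the Hardy--Littlewood--Sobolev inequality, since $|\sigma|<d-d/q$. The second bound follows from the first, the semigroup property and $\|\partial_up_u\|_{L^1}\leq C/u$.

By Lemma~\ref{lem:close}, the series defining $\Pi_t$ converges in norm, uniformly in $t\leq T$. Hence $Y_t(f)$ is right-continuous for every test function $f$, and it suffices to bound $\|Y_t\|_W$ over dyadic $t$. For such $t$, formula \eqref{eq:green} gives $Y_t=\mu P_t-A_t+U_t$, where $A_t$ is the compensator of the sum defining $\Pi_t$ and
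\[
U_t:=\iiint k(t-s,m)(\cdot-y)\,\widetilde N(\dt s,\dt y,\dt m),\qquad k(u,m):=m\,\zeta(mu^{-a})\,p_u\,\indi_{\{u>0\}}.
\]
The term $\mu P_t$ is controlled by \eqref{eq:Wkernel}. Since $\int_{m>u^a}m\,\pi(\dt m)\leq\pi_qu^{-a(q-1)}$, we have
\[
\|A_t\|_W\leq C\sup_s\|X_s\|\int_0^Tu^{-a(q-1)-a'}\dt u<\infty .
\]

It remains to bound $U_t$. We stop $\widetilde N$ when the mass exceeds $K_0$. The map $u\mapsto k(u,m)$ is continuous, vanishes for $u\leq(m/2)^{1/a}$, and satisfies $\|k\|_W\leq Cmu^{-a'}$ and $\|\partial_uk\|_W\leq Cmu^{-a'-1}$. Therefore, for $u>-\tau$,
\[
\|k(u+\tau,m)-k(u,m)\|_W\leq C\tau^{a-a'}\bigl(1\wedge m\bar u^{-a}\bigr),
\]
where $\bar u=u$ if $u>0$ and $\bar u=u+\tau$ otherwise. Identify $W$ isometrically with $L^q$. Then $(U_{t+\tau}-U_t)/(C\tau^{a-a'})$ is the terminal value of a compensated sum of jumps $z'\in L^q$ with $\|z'\|\leq1$. The compensator of $\sum\|z'\|^q$ has density at most $K_0\pi_q\bar u^{-aq}$, with $u=t-s$, and the integral of this density is bounded.

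Let $\Psi(z):=(1+\|z\|_{L^q}^q)^n$, for an integer $n\geq 2$. For real $x,y$, the number $|x+y|^q-|x|^q-q|x|^{q-1}\operatorname{sgn}(x)y$ lies in $[0,2|y|^q]$. Together with Taylor's formula for the $n$-th power, this gives
\[
\Psi(z+z')-\Psi(z)-D\Psi(z)z'\leq C_n\Psi(z)\|z'\|^q\qquad\text{for }\|z'\|\leq1 .
\]
Apply It\^o's formula and Gronwall's lemma to the integral restricted to $m>\eps$, which has finitely many jumps. Then let $\eps\to0$, using Fatou's lemma and the weak lower semicontinuity of the norm. We obtain $\E\|U_{t+\tau}-U_t\|_W^{qn}\leq C_n\tau^{(a-a')qn}$ for every $n$. By Kolmogorov's criterion, $U_t$ is almost surely bounded in $W$ over dyadic $t\leq T$.
\end{proof}

We call a set \emph{log-null} if its Hausdorff measure for the gauge $(\log1/r)^{-2}$ is zero. Such a set is empty or has dimension zero.

\begin{lemma}\label{lem:upper}
Put $d'=d+2$ if $\sigma>0$, and $d'=d$ if $\sigma<0$. Almost surely, for every $t>0$, there is a log-null set $\mathcal Z_t$ such that $H_t\geq\alpha a'$ outside $\mathcal Z_t$ and
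\[
\forall h\in[\alpha a',d');\qquad\dimH\{x:H_t(x)<h\}\leq q(h-\alpha a').
\]
If $t$ is not a jump time and has finitely many close jumps, then $\mathcal Z_t=\emptyset$ and $X_t\in W$.
\end{lemma}

\begin{proof}
Let $(s_i,y_i,m_i)$ be the jumps close to $t$, and put $\rho_i:=m_i^{1/(d+3)}$. Let $\mathcal Z_t$ consist of the points lying in infinitely many balls $B(y_i,\rho_i)$, together with the location of the jump at $t$, if there is one. It is log-null by Lemma~\ref{lem:close}. The last sentence of the lemma follows from Lemma~\ref{lem:sobolev} and \eqref{eq:Wkernel}.

Let $x\notin\mathcal Z_t$. The finitely many terms of $\Pi_t$ with $|x-y_i|<\rho_i$ are smooth near $x$. Among the others, those with $\rho_i\leq2r$ have total mass $O(r^{d+3})$. By \eqref{eq:kernel}, the remaining terms add up on $B(x,r)$ to a function whose derivatives of order $k\leq2$ are at most $C\sum_im_i\rho_i^{-d-k}<\infty$. Hence
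\begin{equation}\label{eq:pulses}
\osc(\Pi_t,B(x,r))=O(r^{d+2}),\qquad\Pi_t(B(x,r))=O(r^d).
\end{equation}

Write $Y=Y_t$ and $Y^r=Y*g_r$. If $\sigma>0$, then $\|Y-Y^r\|_{L^q}+r^2\|\nabla^2Y^r\|_{L^q}\leq Cr^\sigma$. By Poincar\'e's inequality, $\osc(Y,B(x,r))$ is at most
\[
v_r(x):=C\int_{B(x,r)}\bigl(|Y-Y^r|+r^2|\nabla^2Y^r|\bigr).
\]
If $\sigma<0$, then $\|Y^r\|_{L^q}\leq Cr^\sigma$, and we put $v_r:=Cr^d|Y^r|$, so that
\[
X_t(B(x,r))\leq Cr^d(X_t*g_r)(x)\leq v_r(x)+C\,\Pi_t(B(x,2r)).
\]
In both cases $\|v_r\|_{L^q}^q\leq Cr^{q\alpha a'+d}$. By \eqref{eq:pulses}, for $x\notin\mathcal Z_t$ and uniformly in $x'\in B(x,r)$,
\[
\osc(X_t,B(x,r))\leq\osc(X_t,B(x',2r))\leq v_{2r}(x')+O(r^{d'}).
\]

Let $h<d'$, and let $\Omega_r$ be the set of $x$ such that $v_{2r}\geq r^h$ on $B(x,r)$. Every $x\notin\mathcal Z_t$ with $H_t(x)<h$ belongs to $\Omega_{2^{-j}}$ for infinitely many $j$. A $2r$-separated subset of $\Omega_r$ has at most $Cr^{q(\alpha a'-h)}$ points. This gives the dimension bound. It also shows that $\Omega_r$ is empty for small $r$ if $h<\alpha a'$. Since $\alpha a'<d'$ in both cases, $H_t\geq\alpha a'$ outside $\mathcal Z_t$.
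\end{proof}

Now let $q\to\gamma$ and $a,a'\to1/\gamma$ along a sequence. If $d<\frac\alpha{\gamma-1}$, then eventually $\sigma>0$, and $h^*<d+2$. Otherwise $h^*\leq d$, and when $h=h^*=d$ the bound below is trivial. So almost surely, for all $t>0$ and $h\leq h^*$,
\begin{equation}\label{eq:upper1}
\dimH\{x:H_t(x)\leq h\}\leq(\gamma h-\alpha)^+,\qquad\{x:H_t(x)<\alpha/\gamma\}\text{ is log-null}.
\end{equation}
Letting instead $a$ and $a'$ decrease to $h/\alpha$ through rational values, and using Lemma~\ref{lem:close}, we get almost surely
\begin{equation}\label{eq:upper2}
\forall h\in[0,\alpha/\gamma);\qquad\dimH\{t>0:\inf\nolimits_xH_t(x)\leq h\}\leq\gamma h/\alpha .
\end{equation}
These are the upper bounds in Theorems~\ref{th:spectrum} and~\ref{th:times}.

\subsection{Lower-bound estimates}

\subsubsection{Proof of Theorem~\ref{th:spectrum} (lower bound)}

We look for many small cubes with two properties. The oscillation must be large, and the mass must be spread well enough for the search to be repeated inside the cube. Both properties are measured by Lipschitz functionals. Lemma~\ref{lem:chain} will therefore reduce a statement about all times to a lower bound on one expectation.

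Dyadic cubes are half-open, and $|Q|$ is the side of $Q$. Let $\Lambda$ be a dyadic cube, $\kappa>0$ and $\nu\in\Mi$. A \emph{flow} at a dyadic scale $r\leq|\Lambda|$ is a family $(x_I)$, indexed by the dyadic cubes $I\subset\Lambda$ of side $r$, such that
\[
0\leq x_I\leq\nu(I),\qquad\sum_{I\subset Q}x_I\leq\bigl(|Q|/|\Lambda|\bigr)^\kappa\quad\text{for all dyadic }Q\subset\Lambda .
\]
Let $\varphi_\Lambda^\kappa(\nu)$ be the infimum over $r$ of the largest value of $\sum_Ix_I$. This functional is Borel and nondecreasing in $\nu$, and $|\varphi_\Lambda^\kappa(\nu)-\varphi_\Lambda^\kappa(\nu')|\leq|\nu-\nu'|(\Lambda)$. The seminorm $\osc(\cdot,\Lambda)$ is Borel and satisfies the same inequality.

\begin{lemma}\label{lem:heavy}
Let $\kappa<d\wedge\frac\alpha{q-1}$. There is $\eps>0$ such that, for $A\geq1$ and dyadic $R\leq1$,
\[
\E_\nu\sum_{|Q|=R}X_v(Q)\,\indi_{\{X_v(Q)>AR^\kappa\}}\leq CA^{1-q}R^\eps .
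\]
The constant $C$ stays bounded when $\|\nu\|$, $\pi_q$, $v$ and $1/v$ are bounded. Moreover, almost surely, for all $t>0$, all $\kappa\in(0,D)$ and all dyadic $\Lambda$ with $X_{t-}(\Lambda)>0$, we have $\varphi_\Lambda^\kappa(X_{t-})>0$.
\end{lemma}

\begin{proof}
Let $\ell=AR^\kappa$ and $f=\indi_Q/\ell$. For $z\geq0$, we have $z\indi_{\{z>1\}}\leq\e(\e^{-z}-1+z)\leq\e z^q$. By \eqref{eq:laplace},
\[
\E_\nu\bigl[\e^{-X_v(f)}-1+X_v(f)\bigr]\leq\nu(P_vf)^q+\pi_q\int_0^v\nu\bigl(P_{v-u}(P_uf)^q\bigr)\,\dt u .
\]
Choose $\kappa'\in(\kappa,d\wedge\frac\alpha{q-1})$. Then $P_u\indi_Q\leq C(Ru^{-1/\alpha})^{\kappa'}$ by \eqref{eq:kernel}, and $\sum_QP_u\indi_Q\leq1$. Multiplying by $\ell$ and summing over $Q$ gives the bound $C\ell^{1-q}R^{\kappa'(q-1)}$, which proves the first claim.

By the Borel--Cantelli lemma and the mass distribution principle, at a fixed time $X_t$ almost surely vanishes on all Borel sets of dimension less than $D$. This property is closed in norm, so by Theorem~\ref{th:transfer} it holds for all the measures $X_{t-}$. For any finite measure, the points lying in infinitely many dyadic cubes $Q$ of side at most $1$ and mass larger than $|Q|^\kappa$ form a set of dimension at most $\kappa$. Hence, for some $A\geq1$, the union of the dyadic cubes $Q\subset\Lambda$ with $X_{t-}(Q)>A(|Q|/|\Lambda|)^\kappa$ misses a subset $E$ of $\Lambda$ of positive mass. The weights $X_{t-}(I\cap E)/A$ form a flow at every scale.
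\end{proof}

The oscillation created by a jump could be cancelled by the rest of the measure. To rule this out, we compare a young jump with an older one. Both leave well spread mass in a cube, but their oscillations differ, so no background can cancel both. Let $\Lambda_0:=[0,1)^d$.

\begin{lemma}\label{lem:types}
Let $0<\kappa<d\wedge\frac\alpha{q-1}$. There are $L\geq2$ and $0<c_0\leq c_1\leq\frac14$, depending only on $d,\alpha,q,\kappa$, with the following property. Suppose that $b+\pi_q\leq c_0$, that $\nu$ is carried by $\Lambda_0$ with $\|\nu\|\leq c_0$, and that $u\in[L+2,4L+8]$. Then each of the disjoint events
\[
\bigl\{\varphi_{\Lambda_0}^\kappa(X_u)\geq c_0,\ \osc(X_u,\Lambda_0)\geq3c_1\bigr\}
\quad\text{and}\quad
\bigl\{\varphi_{\Lambda_0}^\kappa(X_u)\geq c_0,\ X_u(\Lambda_0)\leq c_1\bigr\}
\]
has $\P_\nu$-probability at least $c_0\|\nu\|\,\pi((1,2])$.
\end{lemma}

\begin{proof}
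By analyticity, $p_v^\circ$ is not affine on any open set. By compactness, there is $c_1\in(0,\frac14]$ such that $\osc(p_v^\circ(\cdot-y),\Lambda_0)\geq4c_1$ for $y\in\Lambda_0$ and $v\in[1,2]$. Choose $L\geq2$ such that $p_v^\circ\leq c_1/4$ for $v\geq L$. Let $J=[1,2]$ for the first event and $J=[L,L+1]$ for the second.

Let $\ell=c_1/32$, and let $\tau$ be the first time the mass exceeds $\ell$. Let $\mathcal A$ be the event that $u-\tau\in J$ and that at time $\tau$ there is a jump with $y\in\Lambda_0$ and $m\in(1,2]$. By the compensation formula,
\[
\P_\nu(\mathcal A)=\pi((1,2])\int_{u-J}\E_\nu[X_s(\Lambda_0);\,\tau>s]\,\dt s .
\]
For these $s$, the mean of $X_s(\Lambda_0)$ is at least a constant times $\|\nu\|$. On the other hand, by the strong Markov property and \eqref{eq:bdg},
\[
\E_\nu[X_s(\Lambda_0);\,\tau\leq s]\leq\ell^{1-q}\,\E_\nu\|X_{\tau\wedge s}\|^q\leq C\bigl(\|\nu\|^{q-1}+\pi_q\bigr)\|\nu\| .
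\]
Hence $\P_\nu(\mathcal A)\geq2c_0\|\nu\|\pi((1,2])$ if $c_0$ is small enough.

Given $\Fi_\tau$ and on $\mathcal A$, we have $X_u=X'+X''$, where $X'$ and $X''$ are the values at time $v=u-\tau$ of superprocesses started from $m\delta_y$ and from $X_{\tau-}$. With probability at least $7/8$, $\|X''\|\leq c_1/4$. The mean of $X'(\Lambda_0)$ is at least a constant $4c_2>0$. By Lemma~\ref{lem:heavy}, we can choose $A\geq1$, independently of $c_0\leq 1$, so that with probability at least $7/8$ the union of the cubes $Q\subset\Lambda_0$ with $X'(Q)>A|Q|^\kappa$ has $X'$-mass at most $c_2$. If also $X'(\Lambda_0)\geq2c_2$, then $\varphi_{\Lambda_0}^\kappa(X_u)\geq c_2/A$.

For $J=[1,2]$, duality provides $f$ with $|f|\leq\indi_{\Lambda_0}$, orthogonal to affine functions, such that $\int f\,p_v^\circ(\cdot-y)\geq4c_1$. Then $\osc(X',\Lambda_0)\geq X'(f)$. For $J=[L,L+1]$, the mean of $X'(\Lambda_0)$ is at most $c_1/2$. By \eqref{eq:bdg}, the deviations of $X'(f)$ and $X'(\Lambda_0)$ from their means tend to $0$ in probability as $c_0\to0$, uniformly in the parameters. Also $\e^{-bv}\to1$. So, for $c_0$ small, the required event has conditional probability at least $1/2$.
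\end{proof}

The next lemma is the inductive step of the construction.

\begin{lemma}\label{lem:step}
Let $h\in(\frac\alpha\gamma,h^*)$, $\beta\in(h-\frac\alpha\gamma,\gamma h-\alpha)$, $\kappa\in(\beta,D)$ and $\kappa'\in(0,D)$. There is a rational $\eta'\in(0,1)$ such that the following holds almost surely. Let $t>0$, let $\Lambda$ be a dyadic cube, and let $\vartheta,\eta>0$ be rationals with $\varphi_\Lambda^\kappa(X_{t-}/\vartheta)>\eta$. Then, for some arbitrarily small $r$, there are a rational $m\geq r^h$ and a family $\Gi$ of dyadic subcubes of $\Lambda$ of side $r$ such that:
\begin{enumerate}[(a)]
\item every $I\in\Gi$ satisfies $\osc(X_{t-},I)>\eta'm$ and $\varphi_I^{\kappa'}(X_{t-}/m)>\eta'$;
\item $\#\Gi\geq\eta'\eta\vartheta\,r^{-\beta}$;
\item every dyadic $Q\subset\Lambda$ contains at most $2+\vartheta r^{-\beta}(|Q|/|\Lambda|)^\kappa$ members of $\Gi$.
\end{enumerate}
\end{lemma}

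\begin{proof}
We may fix $\Lambda,\vartheta,\eta$ and assume $t\leq T$. Choose $q$ and $a$ such that $h\vee\kappa'<\frac\alpha{q-1}$ and $h-\beta<\alpha a$. Let $L,c_0,c_1$ be given by Lemma~\ref{lem:types} for $\kappa'$. For $m=2^{-j}$, let $r$ be the largest power of $2$ with $r^h\leq m$, and define $n$ by $\delta_n/r^\alpha\in[L+2,2L+4)$. By \eqref{eq:rich} and $\beta<\gamma h-\alpha$, there is a sequence of values $m\to0$, giving distinct values of $n$, along which
\begin{equation}\label{eq:scales}
r^\alpha\pi((m,2m])\geq r^{-\beta}.
\end{equation}
We only use small members of this sequence.

\smallskip\noindent\emph{Step 1: the functional.} Let $s\in\delta_n\N$, and suppose that $\varphi_\Lambda^\kappa(X_s/\vartheta)>\eta$. Multiplying a flow at scale $r$ by $\vartheta$, we get weights $x_I\leq X_s(I)$ with total in $(\eta\vartheta,\vartheta]$. Each weight is at most $r^\beta$, since $\kappa>\beta$. Order the cubes $I$ so that those contained in any given dyadic cube are consecutive. Cut this list into consecutive \emph{blocks} of weight in $[r^\beta,2r^\beta]$, discarding a lighter remainder. Then:
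\begin{itemize}
\item each block has $X_s$-mass at least $r^\beta$;
\item the number $k$ of blocks is at least $\eta\vartheta r^{-\beta}/3$;
\item a dyadic cube $Q\subset\Lambda$ meets at most $2+\vartheta r^{-\beta}(|Q|/|\Lambda|)^\kappa$ blocks.
\end{itemize}
Among the finitely many systems of disjoint blocks with these three properties, take the first in a fixed order. Define
\[
F_{n,s}(\nu):=\sum_{\text{blocks}}\ \max_{I\text{ in the block}}\ \min\bigl\{\osc(\nu,I),\ m\,\varphi_I^{\kappa'}(\nu/m),\ c_0m\bigr\}.
\]
In all other cases, put $F_{n,s}=0$. The cubes $I$ are disjoint, so $F_{n,s}\in\Li_w$ for any $w$ equal to $1$ on $\Lambda$.

\smallskip\noindent\emph{Step 2: its mean.} We claim that, for $u\in[\delta_n,2\delta_n]$,
\begin{equation}\label{eq:mean}
S_uF_{n,s}(X_s)\geq\tfrac12c_0^2\,mk .
\end{equation}
Fix a block. Write $X_s=\nu_0+\sum_{i\geq1}\nu_i$, a finite sum in which each $\nu_i$ with $i\geq1$ is carried by one cube $I_i$ of the block, $\|\nu_i\|\leq c_0m$, and $\sum_{i\geq1}\|\nu_i\|=r^\beta$. Let $X^i$ be the values at time $u$ of independent superprocesses started from the $\nu_i$.

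Dividing lengths by $r$, times by $r^\alpha$ and masses by $m$ turns $\psi$ into $r^\alpha m\,\psi(\cdot/m)$. The quantities $b$, $\pi_q$ and $\pi((1,2])$ become $r^\alpha b$, $r^\alpha m^{1-q}\pi_q$ and $r^\alpha m\,\pi((m,2m])$. The first two tend to $0$, since $h(q-1)<\alpha$. So Lemma~\ref{lem:types} applies. By \eqref{eq:scales}, and with some independent randomisation, each $X^i$ with $i\geq 1$ has two disjoint events, of the same probability $c_0\|\nu_i\|r^{-\beta}$, as follows. On both, $\varphi_{I_i}^{\kappa'}(X^i/m)\geq c_0$. On the first, $\osc(X^i,I_i)\geq3c_1m$, and on the second, $X^i(I_i)\leq c_1m$.

With probability at least $2c_0(1-2c_0)\geq c_0$, exactly one index $i$ realises one of its two events. Condition on this, on $i$, and on the sum $\nu'$ of all the other terms. The two events are then equally likely. If $\osc(\nu',I_i)\leq2c_1m$, the first one gives $\osc(\nu'+X^i,I_i)\geq c_1m$. Otherwise the second one does. Since $\varphi_{I_i}^{\kappa'}$ is nondecreasing, the block contributes $c_0m$ with probability at least $c_0/2$. This proves \eqref{eq:mean}.

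\smallskip\noindent\emph{Step 3: the effect of a jump.} Let $F=F_{n,s}$ and $\rho=r^\eps$, with $\eps>0$ small. Adding a measure $\nu''$ changes $F$ by at most $m$ for each block meeting $B(y,\rho)$, plus $\nu''(B(y,\rho)^c)$. By the branching property and \eqref{eq:kernel}, a jump of size $m'$ satisfies
\[
e_n^F(m')\leq Cm(1+r^{-\beta}\rho^\kappa)+Cm'r^\alpha\rho^{-\alpha}\leq C(1+m')\,r^{h-\beta+\eps'}
\]
for some $\eps'>0$, because $\beta>0$ and $h-\beta<\alpha$. Also $e_n^F(m')\leq m'$. By Lemma~\ref{lem:close}, the sum over close jumps in \eqref{eq:chain} is therefore at most $Cn\,r^{h-\beta+\eps'}$. Since $\alpha a>h-\beta$, the whole right side of \eqref{eq:chain} is $o(r^{h-\beta})$, which is $o(mk)$.

\smallskip\noindent\emph{Step 4: conclusion.} Let $t$ be as in the statement. By Theorem~\ref{th:transfer}(i), $\varphi_\Lambda^\kappa(X_{s_n(t)}/\vartheta)>\eta$ for large $n$. By Lemma~\ref{lem:limit}, $\Phi_j^F(t)\to F(X_{t-})$ as $j\to\infty$ for each of the countably many possible functionals $F$. Lemma~\ref{lem:chain} and Steps 2 and 3 then give
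\[
F_{n,s_n(t)}(X_{t-})\geq\tfrac13c_0^2\,mk
\]
for all small $m$ in our sequence. Each block contributes at most $c_0m$. So at least $c_0k/6$ blocks contribute more than $c_0^2m/6$. Let $\Gi$ consist of one maximising cube from each of them. Properties (a)--(c) hold for any positive rational $\eta'\leq c_0^2/18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
We work on the event where \eqref{eq:upper1} and Lemma~\ref{lem:heavy} hold, and where Lemma~\ref{lem:step} holds for all rational parameters. Let $t$, $V$ and $h$ be as in the theorem. By the form of the compensator, a jump falls in a rational ball only if that ball already has positive mass. Thus $X_{t-}(V)>0$, and some dyadic cube $\Lambda$ with closure in $V$ has $X_{t-}(\Lambda)>0$.

For $k\geq0$, choose rationals $h_k\in(\frac\alpha\gamma,h^*)$, $\beta_k\in(h_k-\frac\alpha\gamma,\gamma h_k-\alpha)$ and $\kappa_k\in(\beta_k\vee\beta_{k+1},D)$, with $h_k\to h$ and $\beta_k\to\gamma h-\alpha$. For $k\geq1$, let $\eta_k$ be the constant of Lemma~\ref{lem:step} for $(h_k,\beta_k,\kappa_{k-1},\kappa_k)$, and put $\beta_k':=\frac k{k+1}\beta_k$.

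We build a tree of cubes with root $\Lambda$, which has mass $1$. By Lemma~\ref{lem:heavy}, $\varphi_\Lambda^{\kappa_0}(X_{t-})>0$, so Lemma~\ref{lem:step} applies to the root. By (a), it applies again to each child. The children of a cube of generation $k-1$ are the members of a family $\Gi$, and they share its mass equally. By (b), we can choose their side $r$ so small that each has mass at most $\eta_k\eta_{k+1}r^{\beta_k'}$. We also require
\[
\eta_k\geq r^{1/k},\qquad R^{\beta_k'\wedge\beta_{k+1}'}\leq(\log1/R)^{-2}\quad\text{for all }R\leq r .
\]

Let $I$ be a cube of generation $k\geq1$, and let $Q\subset I$ be dyadic and at least as large as the children of $I$. By (b) and (c), the children contained in $Q$ have total mass at most
\[
2|Q|^{\beta_{k+1}'}+|I|^{\beta_k'}\bigl(|Q|/|I|\bigr)^{\kappa_k}\leq3|Q|^{\beta_k'\wedge\beta_{k+1}'}.
\]
The tree therefore defines a probability measure $\mu_h$ on $V$ which vanishes on log-null sets and on sets of dimension less than $\gamma h-\alpha$. By \eqref{eq:upper1}, $\mu_h\{H_t<h\}=0$.

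A point $x$ of the support of $\mu_h$ lies, for every $k$, in the closure of a cube of generation $k$. If $r$ is the side of that cube, then $\osc(X_{t-},B(x,2\sqrt d\,r))\geq r^{h_k+1/k}$. Since $X_t$ and $X_{t-}$ differ by at most one atom, $H_t\leq h$ holds $\mu_h$-almost everywhere. Hence $\mu_h(E(h,t)\cap V)=1$, which gives the lower bound and the non-emptiness.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:times} (lower bound)}

Fix $a'<a<1/q$ as in Lemma~\ref{lem:sobolev}. It suffices to treat all $h\in(0,\alpha a')$ simultaneously, because $E(0,t)$ is nonempty at jump times. Put $f_{y,r}:=-(\Delta g)((\cdot-y)/r)$. This function is orthogonal to affine functions, so
\[
|\nu(f_{y,r})|\leq C\osc(\nu,B(y,2r)).
\]
Both $g$ and $p_u$ decrease in $|x|$. An integration by parts and scaling give $c_3>0$ such that $P_uf_{y,r}(y)\geq2c_3$ for $r\leq1$ and $u\in[r^\alpha,2r^\alpha]$. We call a jump $(s,y,m)$ \emph{visible} if, with $r=m^{1/h}$,
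\[
X_t(f_{y,r})\geq c_3m\qquad\text{for all }t\in[s+r^\alpha,s+2r^\alpha].
\]

\begin{lemma}\label{lem:visible}
Let $\eps>0$ be small enough. Almost surely, for every $h\in(0,\alpha a')$, every open set $B$, and Lebesgue-almost every $t_0>0$ with $X_{t_0}(B)>0$, there are arbitrarily small visible jumps with $\overline B(y,2r)\subset B$ and $|s-t_0|\leq m^{\gamma-\eps}$.
\end{lemma}

\begin{proof}
We work on $[0,T]$. Choose $\eta>0$ with $q(1+\eta)<1/a$. Call a jump $(s,y,m)$ with $m<1$ \emph{crowded} if another jump $(s',y',m')$ satisfies
\[
m^{1+\eta}\leq m'\leq m^{1/2},\qquad|s-s'|\leq2m'^{1/a}+2m^{1/a}.
\]
For any $q'>\gamma$, the mean number of crowded jumps with size in $(2^{-j},2^{1-j}]$ is at most
\[
C2^{jq'}\bigl(2^{-j(1/a-q)/2}+2^{-j(1/a-q(1+\eta))}\bigr).
\]
Taking $q'$ near $\gamma$, this is at most $C2^{j(\gamma-\eps_0)}$ for some $\eps_0>0$. Let $\eps<\eps_0\wedge\frac\gamma4$ and $\gamma':=\frac1a\wedge\frac{3\gamma}2>\gamma$. By the Borel--Cantelli lemma, almost surely, almost every $t_0$ has the following properties:
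\begin{enumerate}[(1)]
\item $X$ is continuous at $t_0$;
\item only finitely many crowded jumps satisfy $|s-t_0|\leq m^{\gamma-\eps}$;
\item only finitely many jumps satisfy $|s'-t_0|\leq5m'^{\gamma'}$.
\end{enumerate}

Let $B'$ be a rational ball. By \eqref{eq:rich}, $\pi((2^{-j},2^{1-j}])\geq2^{j(\gamma-\eps/3)}$ for infinitely many $j$. For such $j$, cut $[0,T]$ into intervals of length $2^{-j(\gamma-2\eps/3)}$. The probability that $X_s(B')\geq1/j$ throughout a given interval, while no jump with size in $(2^{-j},2^{1-j}]$ falls in $B'$ during it, is at most $\exp(-2^{j\eps/3}/j)$. Almost surely, for large such $j$, this happens for no interval. Given $B$ and $t_0$, choose $B'$ with closure in $B$ and $X_{t_0}(B')>0$. By (1), $X_s(B')$ is bounded below near $t_0$. So there are arbitrarily small jumps in $B'$ with $|s-t_0|\leq m^{\gamma-\eps}$. By (2), the small ones are not crowded. We show that they are visible.

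Let $t\in[s+r^\alpha,s+2r^\alpha]$. Since $h<\alpha a$, the jump appears in $\Pi_t$ with weight $1$, and it contributes at least $2c_3m$ to $X_t(f_{y,r})$. By Lemma~\ref{lem:sobolev} and the embedding of $W$ in the Besov space $B^{\sigma-d/q}_{\infty,\infty}$,
\[
|Y_t(f_{y,r})|\leq r^{d+2}\|\Delta(Y_t*g_r)\|_\infty\leq Cr^{\alpha a'}=o(m).
\]
Consider the other jumps close to $t$. Those with $m'<m^{1+\eta}$ have total size $o(m)$, by Lemma~\ref{lem:close}. There are none with $m^{1+\eta}\leq m'\leq m^{1/2}$, because $r^\alpha\leq m^{1/a}$ and our jump is not crowded. Those with $m^{1/2}<m'\leq1$ satisfy $|s'-t_0|\leq5m'^{\gamma'}$. So all the remaining jumps belong to a finite set, independent of $m$, and none of them occurs at $t_0$. Their terms in $\Pi_t$ have bounded second derivatives, and contribute $O(r^{d+2})=o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:times}]
Take a sequence $\eps_k\downarrow0$ of small numbers. We build a tree of pairs $(J,B)$, where $J$ is a compact interval, $B$ is open, and $X_t(B)>0$ for $t\in J$. The root is $(J_0,\R^d)$, with $J_0\subset(0,\infty)$ an interval on which $X\neq0$, and it has mass $1$.

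Let $(J,B)$ be of generation $k-1$. By Lemma~\ref{lem:visible} and the Vitali covering lemma, there are finitely many visible jumps $(s_i,y_i,m_i)$, as small as we wish, with $\overline B(y_i,2r_i)\subset B$ and the following property. With $\ell_i:=m_i^{\gamma-\eps_k}$, the intervals $[s_i-\ell_i,s_i+\ell_i]$ are disjoint, lie in $J$, and have total length at least $|J|/10$. The children of $(J,B)$ are
\[
J_i:=[s_i+r_i^\alpha,s_i+2r_i^\alpha],\qquad B_i:=B(y_i,2r_i).
\]
Visibility implies $X_t(B_i)>0$ on $J_i$. The children share the mass of $J$ in proportion to $\ell_i$. We take the jumps so small that $4r_i^\alpha\leq\ell_i$ and that $J_i$ has mass at most $|J_i|^{(\gamma-2\eps_k)h/\alpha}$.

Let $\nu_h$ be the limit measure. If an interval $J'\subset J$ meets at least two children of $J$, then $|J'|\geq\ell_i/2$ for each child that it meets. Hence $\nu_h(J')\leq C\nu_h(J)|J'|/|J|$. It follows that, for every $\beta<\gamma h/\alpha$, all short enough intervals satisfy $\nu_h(J')\leq|J'|^\beta$. So $\nu_h$ vanishes on sets of dimension less than $\gamma h/\alpha$.

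For $t$ in the support of $\nu_h$, the corresponding balls shrink to a point $x$, and visibility gives $H_t(x)\leq h$. By \eqref{eq:upper2}, $\inf_xH_t(x)\geq h$ for $\nu_h$-almost every $t$. For these times $E(h,t)\neq\emptyset$, which proves the lower bound.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:line}}

(i) A measure with a continuous density has exponent at least $1$ everywhere. Letting $h\uparrow1$ in Theorem~\ref{th:times} gives the lower bound. For the upper bound, take $1/\alpha<a'<a<1/q$. Then $\sigma-1/q=\alpha a'-1>0$, so the elements of $W$ are continuous. By Lemmas~\ref{lem:upper} and~\ref{lem:close}, $X_t\in W$ outside a set of times of dimension at most $aq$. Let $a\to1/\alpha$ and $q\to\gamma$.

(ii) At a fixed time, almost surely $X_t\in W$ for all rational choices of the parameters. We use the following bound of Jaffard \cite{Jaf97}. If $d=1$, $f\in W$ and $\sigma>1/q$, then the pointwise H\"older exponent of $f$ is everywhere at least $\sigma-1/q$, and the set where it is at most $\eta$ has dimension at most $1-\sigma q+\eta q$. Here the latter number equals $q(\eta+1-\alpha a')$. Letting $q\to\gamma$ and $a'\to1/\gamma$, we find that the H\"older exponent is everywhere at least $\frac\alpha\gamma-1$, and that it is at most $\eta$ on a set of dimension at most $\gamma(\eta+1)-\alpha$.

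For the lower bound, take the measure $\mu_h$ from the proof of Theorem~\ref{th:spectrum}, with $h=\eta+1<3$. By the previous paragraph, it vanishes on the set where the H\"older exponent is less than $\eta$. At a point where the H\"older exponent exceeds $\eta$, we have $H_t>h$. So the H\"older exponent equals $\eta$ at $\mu_h$-almost every point. \qed

\end{document}
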